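\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\va}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{\textbf{The fractional isoperimetric problem for small volumes on Riemannian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp isoperimetric inequality for the fractional perimeter on any closed Riemannian manifold. It involves the scalar curvature and, in dimensions two and three, a nonlocal mass. Neither can be lowered at any point. We also show that the isoperimetric sets of small volume are nearly round balls located near the maxima of the scalar curvature, and that the isoperimetric set is unique when the maximum point is unique and nondegenerate. On locally homogeneous manifolds their position is selected by the mass. The same argument gives small spheres of constant nonlocal mean curvature, in the variational sense, in every closed manifold.
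\end{abstract}

\section{Introduction}

Let $n\ge2$ and $0<s<1$. The sharp fractional isoperimetric inequality in $\R^n$ states that
\be\label{eq:eucl}
P_0(F):=\int_F\int_{\R^n\setminus F}\frac{dx\,dy}{|x-y|^{n+s}}\ \ge\ \beta\Big(\frac{|F|}{\omega}\Big)^{\frac{n-s}{n}}\qquad\text{if }|F|<\infty,
\ee
where $B$ is the unit ball, $\omega=|B|$ and $\beta=P_0(B)$; see Almgren--Lieb \cite{AL} and Frank--Seiringer \cite{FS}. The functional $P_0$ is the nonlocal perimeter of Caffarelli--Roquejoffre--Savin \cite{CRS}. Balls are the only extremal sets, and Figalli--Fusco--Maggi--Millot--Morini \cite[Theorem 1.1]{F2M3} proved that
\be\label{eq:quant}
P_0(F)-\beta\ge c(n,s)\min_{z\in\R^n}|F\triangle(z+B)|^2\qquad\text{if }|F|=\omega .
\ee

Let $(M,g)$ be a smooth closed connected $n$-manifold with scalar curvature $R$. For the classical perimeter, small volumes in $M$ are well understood. Isoperimetric regions are nearly round (Morgan--Johnson \cite{MJ}), and their perimeter and position are governed by the maximum of $R$ (Druet \cite{D}, Nardulli \cite{N}). Small constant mean curvature spheres were constructed by Ye \cite{Y} near nondegenerate critical points of $R$, and by Pacard--Xu \cite{PX} in every $M$.

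The canonical fractional perimeter of $M$ was introduced by Caselli, Florit-Simon and Serra \cite{CFS1,CFS2}. If $h_t$ is the heat kernel, it is given, up to normalization, by
\[
P(E)=\int_E\int_{M\setminus E}K,\qquad K(x,y)=c_{n,s}\int_0^\infty h_t(x,y)\,\frac{dt}{t^{1+s/2}},\qquad c_{n,s}=\frac{\pi^{n/2}}{2^s\,\Gamma(\frac{n+s}2)} .
\]
On $\R^n$ this formula gives $P_0$. The purpose of this paper is to describe the small-volume isoperimetric problem for $P$. We define the \emph{mass} as the Hadamard finite part, at $t=0$,
\[
m(x)=c_{n,s}\ \fp\int_0^\infty h_t(x,x)\,\frac{dt}{t^{1+s/2}} .
\]
It is a smooth function which depends on the global geometry of $M$. We also set
\[
\gamma=\frac{s\,(3n^2-4+2s-s^2)}{6n(n+2)(n+2-s)(n+s-2)}>0 .
\]

\begin{thm}\label{thm:ineq}
There is a constant $A=A(M,g,s)$ such that every measurable $E\subset M$ satisfies, with $|E|=\omega r^n$,
\be\label{eq:main}
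\beta r^{n-s}\le P(E)+\frac{\beta\gamma}{\omega}\,r^{2-s}\int_ER\,dv_g+|E|\int_Em\,dv_g+A\,r^{n+4-s}.
\ee
\end{thm}

Around every point there are sets for which the two sides of \eqref{eq:main} differ by $O(r^{n+4-s})$; see Proposition \ref{prop:ball}. Hence $\beta$ cannot be increased on the left, and $R$ cannot be replaced by a continuous function that is smaller somewhere. The same is true of $m$ if $n=2,3$. If $n\ge4$, the mass term can be absorbed into the last one. As $s\to1$, $\gamma$ tends to the classical coefficient $\frac1{2n(n+2)}$.

Let $I(v)=\min\{P(E):|E|=v\}$. The minimizers are called \emph{isoperimetric}, and sets are identified up to null sets. We call $E$ \emph{stationary} if $\frac{d}{dt}|_{t=0}P(T_tE)=0$ for every smooth family of diffeomorphisms with $T_0=\mathrm{id}$ and $|T_tE|=|E|$. This is the variational form of constant nonlocal mean curvature.

\begin{thm}\label{thm:red}
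For all small $r>0$ there is a family of distinct sets $E_{p,r}$, $p\in M$, of volume $\omega r^n$ with the following properties.
\begin{itemize}
\item[1)] In normal coordinates at $p$, the boundary of $r^{-1}E_{p,r}$ is a radial graph which converges to the unit sphere in $C^1$ as $r\to0$, uniformly in $p$.
\item[2)] The function $W_r(p)=r^{s-n}P(E_{p,r})$ satisfies
\be\label{eq:W}
\big\|W_r-\beta+\beta\gamma r^2R+\omega^2r^{n+s}m\big\|_{C^{1,1}(M)}\le Cr^4 .
\ee
\item[3)] The isoperimetric sets of volume $\omega r^n$ are exactly the sets $E_{p,r}$ for which $p$ minimizes $W_r$.
\item[4)] If $p$ is a critical point of $W_r$, then $E_{p,r}$ is stationary.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let $v=\omega r^n$ be small.
\begin{itemize}
\item[a)] We have
\[
I(v)=\beta r^{n-s}-\max_M\big(\beta\gamma\, r^{n+2-s}R+v^2m\big)+O(r^{n+4-s}).
\]
As $v\to0$, isoperimetric sets accumulate only at maximum points of $R$. If $R$ attains its maximum at a single, nondegenerate point, the isoperimetric set of volume $v$ is unique.
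\item[b)] There are at least $\mathrm{cat}(M)$ stationary sets of volume $v$ bounded by embedded $C^1$ spheres, where $\mathrm{cat}$ is the Lusternik--Schnirelmann category. Every nondegenerate critical point of $R$ is a limit of such sets as $v\to0$.
\item[c)] If $M$ is locally homogeneous and $E_{p,r}$ is isoperimetric, then $m(p)\ge\max_Mm-Cr$. If $M$ is a compact symmetric space of rank one, the isoperimetric sets of volume $v$ are exactly the geodesic balls of that volume.
\end{itemize}
\end{cor}

The selection by the mass has no classical counterpart. In a flat manifold $\R^n/\Gamma$, all small balls minimize the classical perimeter. On the other hand, $m(x)=\sum_{\iota\in\Gamma\setminus\{1\}}|x-\iota x|^{-n-s}$ need not be constant, as a Klein bottle with a short one-sided closed geodesic shows.

The closest earlier result we know is due to Malchiodi--Novaga--Pagliardini \cite{MNP}. By a Lyapunov--Schmidt reduction, they constructed small spheres of constant nonlocal mean curvature relative to a Euclidean domain $\Omega$, near critical points of $\int_{\R^n\setminus\Omega}|x-y|^{-n-s}dy$. On a closed manifold the analogous term, of relative size $r^s$, vanishes identically by \eqref{eq:cancel} below, and this is why the curvature appears. To our knowledge, the curvature term, the location and uniqueness of small isoperimetric sets, and the existence of small stationary spheres had not been established for $P$.

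Theorem \ref{thm:ineq} is proved by contradiction. We blow up minimizers that violate \eqref{eq:main}, and then use coercivity to show that their deviation from a ball enters the energy only quadratically. This scheme was used for Sobolev inequalities with curvature terms by Li--Ricciardi \cite{LR} and Jin--Xiong \cite{JX}. Here the coercivity comes from \eqref{eq:quant} and from the nonlocal calibrations of Cabr\'e \cite{C} and Pagliari \cite{Pa}. For Theorem \ref{thm:red} we also need the regularity theorem of Moy \cite{Mo}, and a convexity estimate extending the Fuglede-type computation in \cite[Section 2]{F2M3}.

\section{Preliminaries}

We write $d$ for the distance of $M$, $B_t$ for the Euclidean ball of radius $t$ about $0$, and $\Sp=\pa B$. For disjoint sets $G,G'$ we put $K(G,G')=\int_G\int_{G'}K$, so that
\be\label{eq:split}
P(G)+P(G')=P(G\cup G')+2K(G,G').
\ee
The constants $c,C>0$ are independent of $r$ and of the base point.

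\begin{lem}\label{lem:kernel}
The kernel $K$ is smooth and positive off the diagonal. For any fixed $N$, near the diagonal,
\be\label{eq:K}
K=U\,d^{-n-s}+L,\qquad U=u_0+\frac{u_1d^2}{2(n+s-2)}+O(d^4).
\ee
Here $u_j$ are the heat coefficients, $U$ is smooth and locally determined by $g$, $L\in C^N$, and $L(x,x)=m(x)$. Moreover,
\be\label{eq:cancel}
\lim_{\va\to0}\Big(\int_{d(x,y)>\va}K(x,y)\,dv_g(y)-\frac{n\omega}{s}\va^{-s}\Big)=0 .
\ee
\end{lem}

\begin{proof}
For large $J$, the heat expansion (see \cite[Theorem 2.30]{BGV}) gives, near the diagonal and for $t\le 1$,
\be\label{eq:heat}
h_t=(4\pi t)^{-n/2}e^{-d^2/4t}\sum_{j\le J}t^ju_j+O(t)\quad\text{in }C^N .
\ee
If $\Theta_x$ is the volume density in normal coordinates at $x$, then $u_0=\Theta_x^{-1/2}$ and $u_1(x,x)=R(x)/6$. The numbers $a_j=\frac{n+s}2-j$ are not integers, so
\[
\int_0^1e^{-z/t}t^{-1-a_j}\,dt=\Gamma(a_j)z^{-a_j}-\sum_{i\ge0}\frac{(-z)^i}{i!\,(a_j+i)} .
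\]
Taking $z=d^2/4$, we get \eqref{eq:K} with $U=\sum_{j\le J}\frac{\Gamma(a_j)}{\Gamma(a_0)}(d^2/4)^ju_j$. At $z=0$ the series contributes $-1/a_j=\fp\int_0^1t^{-1-a_j}dt$. Hence $L(x,x)=m(x)$.

Let $q(t)=\int_{d(x,y)<\va}h_t(x,y)\,dv_g(y)$, and let $q_0(t)$ be the same quantity in $\R^n$. Both heat kernels have integral one, so the difference in \eqref{eq:cancel} equals $c_{n,s}\int_0^\infty(q_0-q)t^{-1-s/2}dt$. By \eqref{eq:heat}, $|q-q_0|\le C\min\{t,1\}$ uniformly for small $\va$. For fixed $t$, both $q$ and $q_0$ tend to zero with $\va$. Dominated convergence gives \eqref{eq:cancel}.
\end{proof}

We fix $N=10$. The lemma shows that $K$ is comparable to $d^{-n-s}$. If $Z$ is a smooth vector field, then $(Z_x+Z_y)d^2=O(d^2)$ near the diagonal, and therefore
\be\label{eq:flow}
|(Z_x+Z_y)K|\le CK .
\ee
If $|G|\le|M|/2$, at least half of any geodesic ball of volume $2|G|$ lies outside $G$. Integrating $K(x,\cdot)$ over such a ball centered at $x\in G$, we find
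\be\label{eq:rough}
P(G)\ge c\,|G|^{1-s/n}.
\ee

We shall use volume-preserving charts. Identify $T_pM$ with $\R^n$ by an orthonormal frame depending locally smoothly on $p$, and set
\[
\Phi_p=\exp_p\circ\,\Psi_p^{-1},\qquad \Psi_p(x)=x\Big(n\int_0^1t^{n-1}\Theta_p(tx)\,dt\Big)^{1/n}.
\]
Then $\Phi_p$ is smooth on a ball of fixed radius, preserves volume, and maps rays to geodesics issuing from $p$. Write $y=x+\rho e$ with $e\in\Sp$. By \eqref{eq:K},
\be\label{eq:k}
\begin{split}
k(x,y)&:=r^{n+s}K\big(\Phi_p(rx),\Phi_p(ry)\big)\\
&\ =\rho^{-n-s}a_p(rx,r\rho,e)+r^{n+s}L\big(\Phi_p(rx),\Phi_p(ry)\big).
\end{split}
\ee
The function $a_p$ is smooth in all its variables, including $p$, and
\be\label{eq:a}
a_p(x,\rho,e)=a_p(x,-\rho,-e)=1+O(|x|^2+\rho^2).
\ee
Its quadratic Taylor term in $(x,\rho)$ is a universal linear function of the curvature tensor at $p$. We put $k_0=\rho^{-n-s}$ and
\[
\cP_p(F)=r^{s-n}P\big(\Phi_p(rF)\big),\qquad b_r(p)=\cP_p(B).
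\]

For $x\in B_T$, $T\le3$, let $\ell(x,e)$ be the distance from $x$ to $\pa B_T$ in the direction $e$. We define
\[
\fp\int_{B_T}\frac{a(x,\rho,e)}{\rho^{n+s}}\,dy=\int_\Sp\Big(\int_0^{\ell}\frac{a(x,\rho,e)-a(x,0,e)}{\rho^{1+s}}\,d\rho-\frac{a(x,0,e)}{s\,\ell^{s}}\Big)de ,
\]
and bounded terms are integrated as usual. This expression is at most $C\|a\|_{C^1}(T-|x|)^{-s}$ in absolute value.

In our coordinates, the geodesic ball of radius $\va$ about $\Phi_p(rx)$ has the form $\{\rho<c(e)\va+O(\va^2)\}$. So the integral of $k(x,\cdot)$ over its complement in $B_T$ is $\fp\int_{B_T}k\,dy+c'\va^{-s}+O(\va^{1-s})$. Comparing with \eqref{eq:cancel}, we obtain
\be\label{eq:fp}
r^s\int_{M\setminus\Phi_p(rB_T)}K\big(\Phi_p(rx),\cdot\big)\,dv_g=-\fp\int_{B_T}k(x,y)\,dy .
\ee
In particular, for $F\subset B_2$,
\be\label{eq:local}
\cP_p(F)=\int_F\Big(\int_{B_3\setminus F}k\,dy-\fp\int_{B_3}k\,dy\Big)dx,\qquad b_r(p)=-\int_B\fp\int_Bk\,dy\,dx .
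\ee
The same formulas hold for $P_0$ and $k_0$. Thus $b_r=\beta+O(r^2)$.

For $\frac12\le|x|\le\frac32$, let
\[
H(x)=\pv\int_{B_3}\mathrm{sgn}(|y|-|x|)\,k(x,y)\,dy-\fp\int_{B_3}k(x,y)\,dy .
\]
This is the rescaled nonlocal mean curvature of the coordinate sphere through $x$. For $k_0$ it equals $H_0(x)=\frac{(n-s)\beta}{n\omega}|x|^{-s}$.

\begin{lem}\label{lem:calib}
We have $H-H_0=O(r^2)$ in $C^2$ with respect to $(p,x)$. If $B_{1/2}\subset F\subset B_{3/2}$, then
\be\label{eq:calib}
\cP_p(F)=b_r(p)+\int(\chi_F-\chi_B)H\,dx+\cE(F),\qquad \cE(F)=2\iint_{x\in F,\ y\notin F,\ |y|<|x|}k .
\ee
The same identity holds for $P_0$, with $\beta$, $H_0$ and the corresponding $\cE_0$.
\end{lem}

\begin{proof}
We have $\mathrm{sgn}(|y|-|x|)=\mathrm{sgn}(2x\cdot e+\rho)$. The function
\[
(x,\rho)\mapsto\int_\Sp\mathrm{sgn}(2x\cdot e+\rho)\,a_p(rx,r\rho,e)\,de
\]
is smooth for $0\le\rho\le\frac12$, and it vanishes at $\rho=0$ by \eqref{eq:a}. Hence the principal value converges uniformly together with its derivatives. The part of $k$ cut off away from $\rho=0$ is a regular kernel integrated over $B_3$ and $B_{|x|}$. Since $a_p(rx,r\rho,e)-1$ and the last term in \eqref{eq:k} are $O(r^2)$ in $C^N$, the first assertion follows.

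Next, truncate $k$ to $|x-y|>\va$ in the first integral of \eqref{eq:local} and in the principal value. When the truncated $H$ is integrated over $F$, the contribution of $F\times F$ cancels by antisymmetry. So $\cP_p(F)-\int_FH=\cE(F)$ for the truncated quantities. Subtract the same identity for $B$, where $\cE(B)=0$, and let $\va\to0$.
\end{proof}

A \emph{center} of $E$ is a minimum point of $c_E(q)=\int_Ed(q,y)\,dv_g(y)$.

\begin{lem}\label{lem:center}
Let $r$ be small and $E=\Phi_p(rF)$ with $B_{1/2}\subset F\subset B_2$. Then $E$ has a unique center $p'$, and
\[
\nabla c_E(p)=-r^n\int_F\frac{x}{|x|}\,dx,\qquad d(p,p')\le Cr^{1-n}|\nabla c_E(p)| .
\]
\end{lem}

\begin{proof}
The formula follows from the properties of $\Phi_p$. Every center lies within distance $5r$ of $p$. There each function $d_y=d(\cdot,y)$, $y\in E$, is convex, and $\nabla^2d_y\ge cr^{-1}(g-\nabla d_y\otimes\nabla d_y)$ away from $y$. Integrating over $y\in\Phi_p(B_{r/2})$, we see that $c_E$ is uniformly convex with modulus $cr^{n-1}$. The remaining claims follow.
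\end{proof}

We represent each set by its points of density one. We say that $E$ has nonlocal mean curvature bounded by $\Lambda$ in the viscosity sense if $\pv\int_M(\chi_{M\setminus E}-\chi_E)K(y,\cdot)$ is at least $-\Lambda$ at each $y\in\pa E$ with an interior tangent ball, and at most $\Lambda$ at each $y\in\pa E$ with an exterior tangent ball.

\begin{thm}[Moy \cite{Mo}; see also {\cite[Theorem 4.18]{CFS2}}]\label{thm:moy}
Let $0<\alpha<s$. There is $\sigma=\sigma(n,s,\alpha)>0$ with the following property. Let $\Phi:B_\rho\to M$ be a chart in which $|g-\delta|\le\frac1{100}$ and $\rho|\pa g|\le\frac1{100}$. Suppose that $\Phi(0)\in\pa E$, that $E$ has nonlocal mean curvature bounded by $\rho^{-s}$ in the viscosity sense, and that for some $e\in\Sp$
\[
B_\rho\cap\{x\cdot e<-\sigma\rho\}\subset\Phi^{-1}(E)\subset\{x\cdot e<\sigma\rho\}.
\]
Then $\rho^{-1}\Phi^{-1}(\pa E)\cap B_{1/4}$ is a graph in the direction $e$ with uniformly bounded $C^{1,\alpha}$ norm.
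\end{thm}

For a small function $\varphi$ on $\Sp$, set
\[
B^\varphi=\{t\theta:\ \theta\in\Sp,\ t\ge0,\ t^n<1+\varphi(\theta)\},\qquad X=\Big\{\varphi\in C^1(\Sp):\int_\Sp\varphi=0,\ \int_\Sp\varphi\,\theta=0\Big\}.
\]
By Lemma \ref{lem:center}, a small $\varphi\in C^1(\Sp)$ belongs to $X$ exactly when $\Phi_p(rB^\varphi)$ has volume $\omega r^n$ and center $p$.

We consider functionals
\be\label{eq:J}
J(G)=P(G)+\int_Gf\,dv_g+\Big|\int_GV\,dv_g\Big|,
\ee
where $f:M\to\R$ and $V:M\to\R^n$ are bounded by $\Lambda r^{-s}$ and have Lipschitz constants at most $\Lambda r^{-1-s}$. Since $W^{s,1}(M)$ embeds compactly in $L^1(M)$, $J$ has a minimizer among sets of volume $\omega r^n$.

\begin{prop}\label{prop:blowup}
Fix $\Lambda$ and let $r_j\to0$. Suppose that $E_j$ minimizes a functional \eqref{eq:J}, with $r=r_j$, among sets of volume $\omega r_j^n$, and that $P(E_j)\le(\beta+o(1))r_j^{n-s}$. Then, for large $j$,
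\[
E_j=\Phi_{p_j}(r_jB^{\varphi_j})\quad\text{with } p_j\in M,\ \varphi_j\in X,\ \|\varphi_j\|_{C^1}\to0 .
\]
\end{prop}

\begin{proof}
It suffices to prove this along a subsequence. We drop the index $j$.

\emph{Step 1: convergence in measure.} Let $\epsilon>0$ be small. If $E$ meets every geodesic ball of radius $r$ in volume at most $\epsilon r^n$, the proof of \eqref{eq:rough} gives $P(E)\ge c\epsilon^{-s/n}r^{n-s}$. This is impossible for small $\epsilon$. Hence there are points $q=q_j$ such that $r^{-1}\Phi_q^{-1}(E)$ converges in $L^1_{loc}$ to a set $F$ with $|F|=\vartheta\omega$ and $0<\vartheta\le1$. By Fatou's lemma, $P_0(F)\le\beta$.

Put $D_t=\Phi_q(B_{tr})$. By dominated convergence,
\[
r^{s-n}K(E\cap D_t,E\setminus D_t)\to\zeta(t):=\int_{F\cap B_t}\int_{F\setminus B_t}k_0 .
\]
Moreover,
\[
\int_T^{T+1}\zeta(t)\,dt\le|F\setminus B_T|\int_{\R^n}\frac{\min\{1,|z|\}}{|z|^{n+s}}\,dz ,
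\]
so $\zeta(t)\to0$ along a sequence $t\to\infty$.

Let $\beta_*=\liminf_{r\to0}r^{s-n}I(\omega r^n)$. By \eqref{eq:rough} and $b_r\to\beta$, we have $0<\beta_*\le\beta$. Apply \eqref{eq:split} to $E\cap D_t$ and $E\setminus D_t$. Using Fatou's lemma and \eqref{eq:eucl} for the first set, and the definition of $\beta_*$ for the second, we get
\[
\liminf r^{s-n}P(E)\ge\beta\,\vartheta^{1-s/n}+\beta_*(1-\vartheta)^{1-s/n}.
\]
Only the bound on $P(E)$ has been used, so this also applies to a sequence realizing $\beta_*$. For that sequence, strict concavity forces $\vartheta=1$ and $\beta_*=\beta$. Returning to our sequence, we find $\vartheta=1$ as well, and $F$ is a unit ball by \eqref{eq:quant}. After moving $q$, we have $|E\triangle D_1|=o(r^n)$.

\emph{Step 2: removal of the volume constraint.} We claim that
\be\label{eq:quasi}
P(E)\le P(G)+Cr^{-s}|E\triangle G|\qquad\text{for all }G\subset D_4 .
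\ee
We may assume that $P(G)\le P(E)$ and $|E\triangle G|\le|E|/2$. Let $T_t$ be the flow of the field $x\cdot\pa_x$ in the chart $\Phi_q$, cut off outside a ball of fixed radius. Choose $t$ with $|T_tG|=e^{nt}|G|=|E|$, so that $|t|\le Cr^{-n}|E\triangle G|$. By \eqref{eq:flow}, $P(T_tG)\le(1+C|t|)P(G)$. Points of $G$ move by at most $C|t|r$, so $J(T_tG)\le J(G)+C|t|r^{n-s}$. Now \eqref{eq:quasi} follows from $J(E)\le J(T_tG)$.

\emph{Step 3: uniform convergence.} We use the iteration behind the density estimates of \cite{CRS,F2M3}. For $1\le t\le2$, let $\mu(t)=r^{-n}|E\setminus D_t|$. Taking $G=E\cap D_t$ in \eqref{eq:quasi} and using \eqref{eq:split} and \eqref{eq:rough}, we obtain
\[
c\,\mu(t)^{1-s/n}\le2r^{s-n}K(D_t,E\setminus D_t)+C\mu(t).
\]
The set of $t\in[1,2]$ with $x\in D_t$ and $y\notin D_t$ has length at most $C\min\{1,d(x,y)/r\}$. Integration over $[t,t+\tau]\subset[1,2]$ therefore gives
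\[
\tau\,\mu(t+\tau)^{1-s/n}\le C\mu(t).
\]
Fix $\va\in(0,\frac12)$ and let $\mu_i=\mu(1+\va-2^{-i}\va)$. Then $\mu_{i+1}^{1-s/n}\le C\va^{-1}2^i\mu_i$. Since $\mu_0=o(1)$, induction gives $\mu_i\le2^{-ni/s}\mu_0$ for large $j$. Hence $E\subset D_{1+\va}$.

For the opposite inclusion, take $G=E\cup D_t$ with $\frac12\le t\le1$, and apply \eqref{eq:split} to $D_t\setminus E$ and $M\setminus G$. This gives
\[
P(D_t\setminus E)\le2K(D_t\setminus E,M\setminus D_t)+Cr^{-s}|D_t\setminus E|,
\]
and the same iteration yields $D_{1-\va}\subset E$. By Lemma \ref{lem:center}, the center $p$ of $E$ satisfies $d(p,q)=o(r)$. So $r^{-1}\Phi_p^{-1}(E)$ lies between $B_{1-o(1)}$ and $B_{1+o(1)}$.

\emph{Step 4: convergence in $C^1$.} We bound the nonlocal mean curvature by the argument of \cite{C}. Suppose that $E$ has an interior tangent ball at $y_0\in\pa E$. Take a smaller tangent geodesic ball $\{\varrho<\varrho_0\}$, where $\varrho$ is the distance from its center. The sets $A_t=\{\varrho<\varrho_0+t\}\setminus E$ have positive measure and shrink to $y_0$ as $t\downarrow0$. Fix a small $\epsilon>0$ and define
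\[
\Sigma(x,y)=\begin{cases}\mathrm{sgn}(\varrho(y)-\varrho(x)),& d(y,y_0)<\epsilon,\\ \chi_{M\setminus E}(y)-\chi_E(y),& d(y,y_0)\ge\epsilon .\end{cases}
\]
Let $t$ be small and $x\in A_t$. Then $\Sigma(x,y)=1$ for $y\notin E\cup A_t$, and $\Sigma$ is antisymmetric on $A_t\times A_t$. Hence, by \eqref{eq:quasi},
\[
-Cr^{-s}|A_t|\le K\big(A_t,M\setminus(E\cup A_t)\big)-K(A_t,E)\le\int_{A_t}\pv\int_M\Sigma K .
\]
The inner integral converges uniformly and is continuous in $x$ near $y_0$, because $\varrho$ is smooth there and $\nabla\varrho\ne0$. Dividing by $|A_t|$ and letting $t\to0$, we see that its value at $y_0$ is at least $-Cr^{-s}$. The region $d(y,y_0)<\epsilon$ contributes $O(\epsilon^{1-s})$ to this value, so letting $\epsilon\to0$ gives the required lower bound. Exterior tangent balls are treated by passing to the complement. Thus $E$ has nonlocal mean curvature bounded by $Cr^{-s}$ in the viscosity sense.

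Fix $\kappa>0$ with $C\kappa^s\le1$ and $\kappa\le\sigma/4$. By Step 3, for large $j$ Theorem \ref{thm:moy} applies at every point of $\pa E$, with $\rho=\kappa r$ and a translate of $\Phi_p$ as the chart. So the rescaled boundaries are uniformly $C^{1,\alpha}$ and converge uniformly to $\Sp$. By interpolation they converge in $C^1$, and hence they are radial graphs. Finally, $\varphi\in X$ because $p$ is the center.
\end{proof}

\section{Energy estimates and proofs of the theorems}

\begin{prop}\label{prop:ball}
As $r\to0$,
\[
b_r=\beta-\beta\gamma r^2R-\omega^2r^{n+s}m+O(r^4)\quad\text{in }C^2(M).
\]
\end{prop}

The proof is given in Section \ref{sec:ball}. The sharpness of \eqref{eq:main} follows by taking $E=\Phi_p(B_r)$.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $f_r=\frac{\beta\gamma}{\omega}r^{2-s}R+\omega r^nm$. If the theorem is false, there are sets $E_j$ of volume $\omega r_j^n>0$ with
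\be\label{eq:contra}
r_j^{s-n}\Big(P(E_j)+\int_{E_j}f_{r_j}\Big)<\beta-j\,r_j^4 .
\ee
The left-hand side is bounded below, so $r_j\to0$. We may assume that $E_j$ minimizes it among sets of the same volume. By Steps 1--3 of the proof of Proposition \ref{prop:blowup}, and dropping the index, $E=\Phi_p(rF)$ with
\[
B_{1-o(1)}\subset F\subset B_{1+o(1)},\qquad\int_F\frac{x}{|x|}\,dx=0 .
\]
Let $\mathcal D=P_0(F)-\beta$, and let $z=o(1)$ attain the minimum in \eqref{eq:quant}. Then
\[
|z|\le C\Big|\int_{z+B}\frac x{|x|}\,dx\Big|\le C|F\triangle(z+B)|,
\]
and consequently $|F\triangle B|\le C\sqrt{\mathcal D}$.

By \eqref{eq:k} and \eqref{eq:a}, $\cE(F)\ge(1-Cr^2)\cE_0(F)$. By Lemma \ref{lem:calib}, $\cE_0(F)=\mathcal D-\int(\chi_F-\chi_B)H_0$. Inserting both facts into \eqref{eq:calib}, we find
\[
\cP_p(F)-b_r(p)\ge(1-Cr^2)\mathcal D-Cr^2|F\triangle B| .
\]
Since $\int_Bx\,dx=0$, Taylor's formula gives
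\[
r^{s-n}\int_Ef_r=\beta\gamma r^2R(p)+\omega^2r^{n+s}m(p)+O\big(r^3|F\triangle B|+r^4\big).
\]
By Proposition \ref{prop:ball}, the left-hand side of \eqref{eq:contra} is therefore at least
\[
\beta+\tfrac12\mathcal D-Cr^2\sqrt{\mathcal D}-Cr^4\ge\beta-C'r^4 .
\]
This contradicts \eqref{eq:contra} for $j>C'$.
\end{proof}

For Theorem \ref{thm:red} we need the second variation. Let
\[
\|\varphi\|^2=\iint_{\Sp\times\Sp}\frac{|\varphi(\theta)-\varphi(\theta')|^2}{|\theta-\theta'|^{n+s}}\,d\theta\,d\theta',\qquad X_\delta=\{\varphi\in X:\|\varphi\|_{C^1}<\delta\},
\]
and put $\cG(p,\varphi)=\cP_p(B^\varphi)-b_r(p)$. Derivatives in $p$ are taken in one of finitely many coordinate balls, each carrying a smooth frame.

\begin{lem}\label{lem:convex}
There is $\delta>0$ such that, for small $r$ and $\varphi\in X_\delta$,
\be\label{eq:G1}
|\pa_p\cG|+|\pa_p^2\cG|\le Cr^2\|\varphi\|,\qquad\cG\ge c\|\varphi\|^2-Cr^2\|\varphi\| .
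\ee
Along any segment $(p+t\xi,\varphi_t)$ with $\varphi_t=\varphi+t\eta\in X_\delta$, the function $\cG$ is $C^{1,1}$ in $t$, and
\be\label{eq:G2}
\frac{d^2\cG}{dt^2}\ge c\|\eta\|^2-Cr^2|\xi|\,\|\eta\|-Cr^2\|\varphi_t\|\,|\xi|^2\quad\text{for a.e. }t.
\ee
\end{lem}

We prove this lemma in Section \ref{sec:convex}.

\begin{proof}[Proof of Theorem \ref{thm:red}]
We first minimize $\cG(p,\cdot)$ on $X_\delta$ by penalizing the center. Let $\nu$ be a Lipschitz field supported in $B_4$ and equal to $x/\max\{|x|,\frac12\}$ on $B_3$. In \eqref{eq:J}, take
\[
f(\Phi_p(rx))=r^{-s}\min\{1,(|x|-2)_+\},\qquad V(\Phi_p(rx))=r^{-s}\nu(x),
\]
extended to the rest of $M$ by $r^{-s}$ and $0$, respectively. Both penalty terms are nonnegative, and they vanish on $\Phi_p(rB^\psi)$ for all $\psi\in X_\delta$.

Let $E$ be a minimizer of $J$ of volume $\omega r^n$. Then $P(E)\le J(E)\le b_r(p)r^{n-s}$. By Proposition \ref{prop:blowup}, $E=\Phi_{p'}(rB^\varphi)$ with $\varphi\in X$ and $\|\varphi\|_{C^1}=o(1)$, uniformly in $p$. By Theorem \ref{thm:ineq}, the penalty terms are $o(r^{n-s})$. Thus, along any sequence, $r^{-1}\Phi_p^{-1}(E)$ subconverges to a ball $z+B\subset B_2$ with $\int_{z+B}\nu=0$. If $z\ne0$, reflection in the hyperplane $z^\perp$ shows that $z\cdot\int_{z+B}\nu>0$. Hence $z=0$ and $d(p,p')=o(r)$.

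Lemma \ref{lem:center} now gives
\[
\Big|\int_EV\Big|=r^{-s}|\nabla c_E(p)|\ge c\,r^{n-s-1}d(p,p').
\]
Comparing $E$ with $\Phi_p(rB^\varphi)$, and using \eqref{eq:G1} and Proposition \ref{prop:ball}, we get
\[
c\,r^{-1}d(p,p')\le\cP_p(B^\varphi)-\cP_{p'}(B^\varphi)\le Cr^2d(p,p').
\]
So $p'=p$ for small $r$, and $\varphi$ minimizes $\cG(p,\cdot)$ on $X_\delta$. By \eqref{eq:G2} this minimizer, which we denote by $\varphi_{p,r}$, is unique. The set $E_{p,r}=\Phi_p(rB^{\varphi_{p,r}})$ is therefore independent of the frame. It satisfies 1), and it determines $p$ as its center.

Since $\cG(p,\varphi_{p,r})\le\cG(p,0)=0$, \eqref{eq:G1} gives $\|\varphi_{p,r}\|\le C_1r^2$ and $|W_r-b_r|\le Cr^4$. Thus
\[
W_r(p)-b_r(p)=\min_{\varphi\in Y}\cG(p,\varphi),\qquad Y=\{\varphi\in X_\delta:\|\varphi\|\le C_1r^2\},
\]
and $Y$ is convex. By \eqref{eq:G1}, $\cG-Cr^4|p|^2$ is concave in $p$ for each $\varphi\in Y$. By \eqref{eq:G2} and Young's inequality, $\cG+Cr^4|p|^2$ is jointly convex in $(p,\varphi)$ for $\varphi\in Y$. Minimizing over $Y$, we find that $W_r-b_r-Cr^4|p|^2$ is concave and $W_r-b_r+Cr^4|p|^2$ is convex. Hence $\|W_r-b_r\|_{C^{1,1}}\le Cr^4$, and 2) follows from Proposition \ref{prop:ball}.

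By Proposition \ref{prop:blowup} with $f=0$ and $V=0$, every isoperimetric set of small volume has the form $\Phi_p(rB^\varphi)$ with $\varphi\in X_\delta$. Minimality forces $\varphi=\varphi_{p,r}$ and $W_r(p)=\min W_r$. In particular $I(\omega r^n)=r^{n-s}\min W_r$, and 3) follows.

Finally, let $\nabla W_r(p)=0$ and $E=E_{p,r}$, and let $T_t$ be as in the definition of stationarity. Here $r$ is fixed. The field $x/|x|$ is in $W^{1,1}_{loc}$, so $\nabla c_{T_tE}(p)=O(t)$. By Lemma \ref{lem:center}, the center $p_t$ of $T_tE$ satisfies $d(p_t,p)=O(t)$. For small $t$ we then have $T_tE=\Phi_{p_t}(rB^{\psi_t})$ with $\psi_t\in X_\delta$, and so
\[
P(T_tE)\ge r^{n-s}W_r(p_t)=P(E)+O(t^2).
\]
The left-hand side is differentiable in $t$ by \eqref{eq:flow} and a change of variables. Its derivative at $0$ must therefore vanish, which proves 4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
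The expansion of $I$ follows from \eqref{eq:W}. Since $n+s>2$, we also have $(\beta-W_r)/(\beta\gamma r^2)\to R$ in $C^{1,1}(M)$. So the minimum points of $W_r$ approach the maximum points of $R$, and $W_r$ is strictly convex in a fixed neighborhood of any nondegenerate one. This proves a).

A $C^1$ function on $M$ has at least $\mathrm{cat}(M)$ critical points. A nondegenerate critical point of $R$ persists under $C^1$ perturbations, by degree theory. This proves b).

If $M$ is locally homogeneous, then for any $p,q$ the frames can be chosen so that $a_p=a_q$. By \eqref{eq:k} and \eqref{eq:local}, every $F\subset B_2$ of volume $\omega$ satisfies
\[
\cP_p(F)-\cP_q(F)=\omega^2r^{n+s}\big(m(q)-m(p)+O(r)\big).
\]
The left-hand side is nonpositive if $\Phi_p(rF)$ is isoperimetric, which gives the first part of c). In a symmetric space of rank one, the isometries fixing $p$ act transitively on $\Sp$. By uniqueness $\varphi_{p,r}$ is constant, hence zero, and $E_{p,r}$ is a geodesic ball. By homogeneity $W_r$ is constant.
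\end{proof}

\subsection{Proof of Proposition \ref{prop:ball}}\label{sec:ball}

By \eqref{eq:k} and \eqref{eq:local},
\[
b_r(p)=-\int_B\fp\int_B\frac{a_p(rx,r\rho,e)}{\rho^{n+s}}\,dy\,dx-r^{n+s}\int_B\int_BL\big(\Phi_p(rx),\Phi_p(ry)\big)\,dy\,dx .
\]
Both integrals are $C^N$ functions of $(p,r)$ for $r$ near $0$, of either sign. The substitution $(x,y)\mapsto(-x,-y)$ and \eqref{eq:a} show that they are even in $r$. Hence
\[
b_r=\beta+r^2b-\omega^2r^{n+s}m+O(r^4)\quad\text{in }C^2(M),
\]
where $b(p)$ is a universal $O(n)$-invariant linear function of the curvature tensor at $p$. It is therefore a multiple of $R(p)$, and we compute the factor on the unit sphere.

There $\Phi_p(B_r)$ is the geodesic ball of radius $r\big(1+\frac{n-1}{6(n+2)}r^2+O(r^4)\big)$. The derivation of \eqref{eq:fp} works in any chart once the volume densities are included, so we use normal coordinates. Let $w=(x+y)/2$, and let $w_\perp$ be its component orthogonal to $e$. Up to fourth order terms,
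\[
\Theta(x)=1-\tfrac{n-1}6|x|^2,\qquad d^2/\rho^2=1-\tfrac13|w_\perp|^2,\qquad U=1+\tfrac{n-1}{12}\rho^2+\tfrac{n(n-1)}{12(n+s-2)}\rho^2 .
\]
Since $|x|^2+|y|^2=2|w|^2+\rho^2/2$, we get $Ud^{-n-s}\Theta(x)\Theta(y)=\rho^{-n-s}(1+\Pi+\cdots)$ with
\[
\Pi=-\frac{n-1}3|w|^2+\frac{n+s}6|w_\perp|^2+\frac{n(n-1)}{12(n+s-2)}\rho^2 .
\]
Write $\langle\psi\rangle=-\beta^{-1}\int_B\fp\int_B\psi\,\rho^{-n-s}dy\,dx$, so that $\langle1\rangle=1$. For the functions at hand, the finite part is the analytic continuation in $s$ of an integral that converges for $s<0$. We have $dx\,dy=\rho^{n-1}d\rho\,de\,dw$. With $l=(1-|w_\perp|^2)^{1/2}$, the domain of integration is $0<\rho<2l$, $|w\cdot e|<l-\rho/2$. The integrals of $1$, $\rho^2$ and $(w\cdot e)^2$ against $\rho^{-1-s}d\rho\,d(w\cdot e)$ are, respectively,
\[
-\frac{2(2l)^{1-s}}{s(1-s)},\qquad\frac{2(2l)^{3-s}}{(2-s)(3-s)},\qquad-\frac{(2l)^{3-s}}{s(1-s)(2-s)(3-s)} .
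\]
The mean of $l^2$ with weight $l^{1-s}$ on the unit ball of $\R^{n-1}$ is $\frac{3-s}{n+2-s}$. Consequently
\[
\langle|w_\perp|^2\rangle=\frac{n-1}{n+2-s},\quad\langle(w\cdot e)^2\rangle=\frac2{(2-s)(n+2-s)},\quad\langle\rho^2\rangle=\frac{-4s(1-s)}{(2-s)(n+2-s)} .
\]
Including the correction to the radius, we have $b/\beta=\frac{(n-s)(n-1)}{6(n+2)}+\langle\Pi\rangle$. That is,
\[
\frac{b}{(n-1)\beta}=\frac{n-s}{6(n+2)}+\frac1{n+2-s}\Big(\frac{2+s-n}6-\frac2{3(2-s)}-\frac{ns(1-s)}{3(2-s)(n+s-2)}\Big).
\]
The right-hand side simplifies to $-n\gamma$. Since $R=n(n-1)$ on the sphere, $b=-\beta\gamma R$. \qed

\subsection{Proof of Lemma \ref{lem:convex}}\label{sec:convex}

By \cite[Section 2]{F2M3}, the form $\|\cdot\|^2$ is diagonal in spherical harmonics. Its eigenvalues increase with the degree, and
\[
\lambda_1=\frac{s(n-s)\beta}{n\omega},\qquad\lambda_2=\frac{2n}{n-s}\lambda_1 .
\]
Therefore
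\be\label{eq:gap}
\lambda_1\int_\Sp\eta^2\le\frac12\|\eta\|^2\qquad\text{for }\eta\in X .
\ee

Use the coordinates $x=(1+\tau)^{1/n}\theta$ and $y=(1+\tau')^{1/n}\theta'$, in which $dx=\frac1nd\tau\,d\theta$. By \eqref{eq:calib},
\be\label{eq:Gform}
\cG=\frac1n\int_\Sp\int_0^{\varphi(\theta)}H\,d\tau\,d\theta+\frac2{n^2}\iint_{\Sp\times\Sp}Q[k]\big(\varphi(\theta),\varphi(\theta')\big)\,d\theta\,d\theta',
\ee
where
\[
Q[k](u,u')=\iint_{u'<\tau'<\tau<u}k(\tau,\tau')\,d\tau\,d\tau'
\]
and the dependence on $p,\theta,\theta'$ is suppressed. For $\theta\neq\theta'$, $Q[k]$ is $C^{1,1}$ and vanishes when $u\le u'$.

Let $D=\pa_\tau+\pa_{\tau'}$ and $\varkappa=|\theta-\theta'|^{-n-s}$. The operator $D$ is one smooth vector field acting on both $x$ and $y$. In the variables $(x,\rho,e)$ it is therefore smooth and tangent to $\{\rho=0\}$. Since $\rho\ge c|\theta-\theta'|$, \eqref{eq:k} and \eqref{eq:a} give, for $0\le i,j\le2$ and small $|\tau|,|\tau'|$,
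\be\label{eq:Dk}
|D^ik_0|\le C\varkappa,\qquad|\pa_p^jD^i(k-k_0)|\le Cr^2\varkappa .
\ee
Also $(\pa_u+\pa_{u'})Q[k]=Q[Dk]$, and $\pa_u\pa_{u'}Q[k]=-k(u,u')$ for $u>u'$.

Let $u,u'$ be the values of $\varphi_t$ at $\theta,\theta'$, and let $\eta,\eta'$ be those of $\eta$. For fixed $p$, differentiation in $t$ acts on $Q$ as $(\eta-\eta')\pa_u+\eta'(\pa_u+\pa_{u'})$. So, where $u>u'$,
\begin{align}
\dot Q&=(\eta-\eta')\pa_uQ[k]+\eta'Q[Dk],\label{eq:Q1}\\
\ddot Q&=(\eta-\eta')^2\big(k(u,u')+\pa_uQ[Dk]\big)+2(\eta-\eta')\eta'\pa_uQ[Dk]+\eta'^2Q[D^2k].\label{eq:Q2}
\end{align}
We have $|u-u'|\le C\delta|\theta-\theta'|$. It follows that $k(u,u')=(1+O(\delta+r^2))\varkappa$, and by \eqref{eq:Dk},
\[
|\pa_uQ[D^ik]|\le C\delta|\theta-\theta'|\varkappa,\qquad|Q[D^ik]|\le C\delta^2|\theta-\theta'|^2\varkappa .
\]
The function $|\theta-\theta'|^2\varkappa$ is integrable over $\Sp$ because $s<1$. Since $\eta\in C^1$, a multiple of it dominates $\dot Q$ and $\ddot Q$, which justifies differentiation under the integral.

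A pair $(\theta,\theta')$ with $\eta\ne\eta'$ satisfies $u=u'$ for at most one $t$. By symmetry, $2\iint_{u>u'}(\eta-\eta')^2\varkappa=\|\eta\|^2$ for a.e.\ $t$. The remaining terms in \eqref{eq:Q2} integrate to $O(\delta)\|\eta\|^2$, by the Cauchy--Schwarz inequality and \eqref{eq:gap}. By Lemma \ref{lem:calib}, $n\,\pa_\tau H=-\lambda_1+O(\delta+r^2)$. Hence, when $\xi=0$,
\[
n^2\frac{d^2\cG}{dt^2}=\|\eta\|^2-\lambda_1\int_\Sp\eta^2+O(\delta+r^2)\|\eta\|^2\ge\frac14\|\eta\|^2
\]
for small $\delta$ and $r$.

Since $k_0$ and $H_0$ do not depend on $p$, derivatives in $p$ carry a factor $r^2$, by \eqref{eq:Dk} and Lemma \ref{lem:calib}. So \eqref{eq:Gform} gives
\[
|\pa_p\cG|+|\pa_p^2\cG|\le Cr^2\big(\|\varphi\|_{L^1}+\|\varphi\|^2\big)\le Cr^2\|\varphi\| .
\]
In the same way, \eqref{eq:Q1} bounds the mixed derivative by $Cr^2|\xi|\,\|\eta\|$. This proves \eqref{eq:G2} and the first part of \eqref{eq:G1}.

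Finally, $\cG(p,0)=0$. As $\int_\Sp\varphi=0$, the derivative of $\cG(p,t\varphi)$ at $t=0$ is $\frac1n\int_\Sp(H-H_0)\varphi=O(r^2\|\varphi\|)$. The second part of \eqref{eq:G1} now follows from \eqref{eq:G2} and Taylor's formula. \qed

\end{document}
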